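# The Maslov and Calabi–Weinstein invariants beyond projective space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelukhin proved Givental's conjecture that the Maslov index and the Calabi–Weinstein invariant are proportional on loops of quantomorphisms over $\mathbb{CP}^n$. We prove the same identity for all complex Grassmannians, all complete flag manifolds and all Fano complete intersections in projective space. In particular, the Entov–Polterovich Calabi quasimorphisms of every Grassmannian descend to the Hamiltonian group. A toric Fano manifold satisfies the identity if and only if it is Kähler–Einstein, which answers a question of Shelukhin. The identity fails for a homogeneous Kähler–Einstein fivefold.

## 1. Introduction

Throughout, $(M,\omega)$ is a closed, simply connected symplectic manifold of dimension $2n>0$ with $[\omega]=c_1(M)$. On a Fano manifold we take any Kähler form in this class.

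Let $N$ be the divisibility of $c_1(M)$ and put $\omega_0=\omega/N$. Let $(\widehat M,\alpha)$ be the prequantization of $\omega_0$, and let $Q$ be the identity component of its group of quantomorphisms. The space $\widehat M$ is simply connected and $c_1(\ker\alpha)=0$. A loop $\widehat\gamma$ in $Q$ with contact Hamiltonian $h_t$ therefore has two invariants:

- the Calabi–Weinstein invariant $cw(\widehat\gamma)=\int_0^1\int_M h_t\,\omega_0^n\,dt$;
- the Maslov index $\mu(\widehat\gamma)$ of the linearized flow on $\ker\alpha$ along an orbit, computed in a trivialization over a spanning disc.

The main theorem of [Sh], conjectured in [Gi], states that for $M=\mathbb{CP}^n$

$$\frac{cw}{\int_M\omega_0^n}=\frac{\mu}{2N}\qquad\text{on }\pi_1(Q).\tag{G}$$

Let $I:\pi_1\mathrm{Ham}(M,\omega)\to\mathbb R$ be Polterovich's mixed action–Maslov homomorphism [Po]. As observed in [Sh], if $\widehat\gamma$ covers $\gamma$, then

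$$\frac{cw(\widehat\gamma)}{\int_M\omega_0^n}-\frac{\mu(\widehat\gamma)}{2N}=\frac{I(\gamma)}N .$$

Indeed, by definition $I/N=\int_D\omega_0-\int F_t\,dt-\mu/2N$. Here $D$ is the projected spanning disc, and $F_t$ is $h_t$ minus its mean, evaluated along the orbit. Stokes' formula gives $\int_D\omega_0=\int h_t\,dt$, and the formula follows. Every Hamiltonian loop lifts to a loop in $Q$, so **(G) is equivalent to $I\equiv0$.**

The Calabi quasimorphisms of [EP1] are defined on the universal cover of $\mathrm{Ham}$. They restrict on $\pi_1\mathrm{Ham}$ to a nonzero multiple of $I$ [EP2]. Hence they descend to $\mathrm{Ham}$ exactly when (G) holds.

### Previous results

The vanishing of $I$ for $\mathbb{CP}^n$ rests on an argument of Seidel [EP1]. McDuff [Mc2] gave vanishing criteria, which in the monotone case require an undeformed quantum product or minimal Chern number at least $n$.

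The strongest extension of the projective space case known to me is Branson's [Br]: $I\equiv0$ for products of projective spaces and for $\mathrm{Gr}(2,4)$. He also records the case of $\mathbb{CP}^2$ blown up at three points. Some further del Pezzo surfaces are covered by computations of their symplectomorphism groups [Ev].

Branson's criterion applies to no other Grassmannians, and the problem for them is recorded as open in [Ca, Remark 6.6]. Shelukhin [Sh, Question 2] asked whether $I\equiv0$ for Kähler–Einstein toric Fano manifolds. He also raised the question for general Kähler–Einstein manifolds.

### New results

We write $H(X)=H^{\rm even}(X;\mathbb C)$. Let $P=P_\gamma\to S^2$ be the fibration with fibre $M$ and clutching loop $\gamma$. Call $\gamma$ **split** if the restriction $H(P)\to H(M)$ has a section that is a homomorphism of graded algebras.

**Theorem A.** *The identity (G) holds for the following manifolds:*

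1. *every complex Grassmannian, every spinor variety $SO(2m)/U(m)$, the Cayley plane and the Freudenthal variety;*
2. *every complete flag manifold $K/T$, with $K$ compact semisimple;*
3. *every smooth Fano complete intersection in projective space, and every del Pezzo surface of degree at most $6$.*

*In cases 1 and 2 every Hamiltonian loop is split.*

**Theorem B.** *Let $M$ be a toric Fano manifold with torus $T$. Every element of $\pi_1\mathrm{Ham}(M)$ is the product of a loop in $T$ and a split loop, and $I(\pi_1\mathrm{Ham}(M))=I(\pi_1T)$. The identity (G) holds if and only if $M$ admits a Kähler–Einstein metric.*

**Theorem C.** *The Kähler–Einstein manifold $\mathrm{Fl}(1,2;\mathbb C^4)$ has a Hamiltonian circle action with $I=33/125$. Hence (G) fails for it.*

The proofs use a general fact: $I(\gamma)$ can be read off from the cohomology ring of $P$.

Let $z\in H^2(P)$ be dual to the fibre, and let $c$ be the vertical first Chern class. Let $u$ be the coupling class, the unique extension of $[\omega]$ with $u^{n+1}=0$. By [Po], with the orientation convention of [Sh],

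$$u=c+I(\gamma)z,\qquad\text{so that}\qquad\int_Pc^{n+1}=-(n+1)I(\gamma)\int_Mc_1^n.\tag{1}$$

By [LMP], $H(P)$ is a free module over $\mathbb D=\mathbb C[z]/(z^2)$.

**Theorem D.** *For every $M$ and $\gamma$,*
$$\operatorname{tr}_{\mathbb D}\bigl(u\cup{}:H(P)\to H(P)\bigr)=\dim H(M)\cdot I(\gamma)\,z .$$
*In particular, $I$ vanishes on split loops.*

Theorem A covers all irreducible compact Hermitian symmetric spaces except the Lagrangian Grassmannians $\mathrm{LG}(m,2m)$ with $m\ge3$. I do not settle those.

## 2. Standard facts

Let $|a|$ be half the degree of a class $a$, and let $(\,,)$ be the Poincaré pairing. Put $\Gamma=H_2(M;\mathbb Z)/\text{torsion}$ and $\Lambda=\mathbb C[\Gamma]$, with basis $q^B$. Write $QH(M)=H(M)\otimes\Lambda$ for the small quantum cohomology. Fix a section class $\sigma$ of $P$. All sums over $B$ below are finite, by monotonicity, the dimension formula and Gromov compactness.

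We use the following known facts.

**(F1)** The genus zero Gromov–Witten invariants of $P$ satisfy the dimension, unit, divisor and WDVV axioms [FO, Mc1]. Using a fibred almost complex structure, one sees that a class with a nonzero invariant has nonnegative degree over $S^2$. If the degree is zero, the class is some $B\in\Gamma$ with $B=0$ or $c_1(B)>0$. The classes of degree one are the $\sigma+B$.

**(F2)** There is an exact sequence
$$0\to H(M)\xrightarrow{a\mapsto za}H(P)\xrightarrow{v\mapsto\bar v}H(M)\to0,$$
where $za$ denotes $z$ times any extension of $a$ [LMP; Mc1, Theorem 1.1].

**(F3)** For $B\in\Gamma$ one has $\langle za,v,w\rangle^P_B=\langle a,\bar v,\bar w\rangle^M_B$ [Mc1, Proposition 1.6].

Define the *fibrewise quantum product* on $H(P)\otimes\Lambda$ by
$$(v*w,v')=\sum_B\langle v,w,v'\rangle^P_B\,q^B.$$
By (F1)–(F3) it is associative, $z*v=zv$, and restriction to $QH(M)$ is a ring homomorphism.

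Write $\langle\!\langle\cdots\rangle\!\rangle=\sum_B\langle\cdots\rangle^P_{\sigma+B}\,q^B$.

**(F4)** The operator $\Psi$ on $QH(M)$ defined by $(\Psi a,b)=\langle\!\langle za,zb\rangle\!\rangle$ is multiplication by a unit $S(\gamma,\sigma)$, the Seidel element. It is multiplicative under composition of loops and gluing of sections [Se; LMP; MS, §11.4]. For the version that records individual classes in $\Gamma$, see also [MT, Remark 5.5] and [Br, §2].

Let $A$ and $\widetilde A$ denote $H(M)$ and $H(P)$ with these products specialized at $q^B=1$. Quantum corrections lower degree. Thus, if a homogeneous polynomial of degree $d$ is evaluated using $*$, its degree $d$ component is its value for the cup product.

## 3. The basic identity

For $w\in H^2(P)$, define $\Lambda$-linear maps $E:H(P)\otimes\Lambda\to QH(M)$ and $\Psi_w:QH(M)\to QH(M)$ by
$$(Ev,b)=\langle\!\langle v,zb\rangle\!\rangle,\qquad(\Psi_wa,b)=\sum_Bw(\sigma+B)\,\langle za,zb\rangle^P_{\sigma+B}\,q^B .$$
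Note that $E(za)=\Psi a$.

The next lemma is a relative of [Mc1, Proposition 1.6(iv)]. It is modelled on the compatibility of shift operators with the quantum connection for circle actions; see [Ir].

**Lemma 1.** *For $w\in H^2(P)$ and $v\in H(P)\otimes\Lambda$,*
$$E(w*v)=\bar w*E(v)+\Psi_w\bar v .$$

*Proof.* By (F1), the part of the WDVV equation of degree one over $S^2$ reads
$$\langle\!\langle v_1*v_2,v_3,v_4\rangle\!\rangle+\langle\!\langle v_1,v_2,v_3*v_4\rangle\!\rangle=\langle\!\langle v_1*v_3,v_2,v_4\rangle\!\rangle+\langle\!\langle v_1,v_3,v_2*v_4\rangle\!\rangle.$$
Take $(v_1,v_2,v_3,v_4)=(v,w,z,zb)$. Since $z*zb=0$, we get
$$\langle\!\langle v*w,z,zb\rangle\!\rangle=\langle\!\langle z\bar v,w,zb\rangle\!\rangle+\langle\!\langle v,z,z(\bar w*b)\rangle\!\rangle .$$
By the divisor axiom this says $(E(v*w),b)=(\Psi_w\bar v,b)+(Ev,\bar w*b)$. Quantum multiplication is self-adjoint, so the lemma follows. ∎

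Now set $q^B=1$. Choose a graded linear section $s:H(M)\to H(P)$ and use it to identify $\widetilde A$ with $A\oplus zA$. Multiplication by $c$ becomes
$$\widetilde L=L+z\dot L,\qquad L=c_1*{},\quad\dot L\in\operatorname{End}A .$$
Let $\eta$ be the skew-adjoint grading operator $\eta a=(|a|-n/2)a$.

**Lemma 2.** *We have*
$$\dot L=[L,\Psi^{-1}Es]+\eta-\Psi^{-1}\eta\Psi .\tag{2}$$
*Consequently $\operatorname{tr}\bigl((a*{})\circ\dot L\bigr)=0$ for every $a\in A$.*

*Proof.* Since $c_1(P)=c+2z$, the dimension axiom shows that $\langle za,zb\rangle^P_{\sigma+B}$ vanishes unless $c(\sigma+B)=|a|+|b|-n$. Hence $\Psi_c=\Psi\eta-\eta\Psi$.

Lemma 1, with $w=c$ and $v$ in the image of $s$, gives
$$EsL+\Psi\dot L=LEs+\Psi\eta-\eta\Psi .$$
This is (2), because $\Psi$ is invertible and commutes with $L$. The trace vanishes because $a*{}$ commutes with both $L$ and $\Psi$. ∎

**Proof of Theorem D.** The contribution of a class $B\neq0$ to $\dot L$ lowers degree by $c_1(B)>0$, so it has trace zero. Also, $c_1\cup{}$ has trace zero on $H(M)$. Therefore
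$$\operatorname{tr}_{\mathbb D}(c\,\cup{})=z\operatorname{tr}\dot L=0$$
by Lemma 2. The formula now follows from $u=c+I(\gamma)z$.

If $s$ is an algebra section, then $s([\omega])^{n+1}=0$, so $u=s([\omega])$. The trace of $u\cup{}$ is then the trace of $[\omega]\cup{}$ on $H(M)$, which is zero. ∎

**Lemma 3.** *Suppose that $A$ is semisimple. Let $\tilde e\in\widetilde A$ be an idempotent lifting a primitive idempotent $e\in A$, and write $c*\tilde e=(\lambda+z\lambda')\tilde e$. Then $\lambda'=0$.*

*Proof.* Write $\tilde e=e+ze'$. Then $\dot Le+Le'=\lambda'e+\lambda e'$. Multiplying by $e$ gives $e*\dot Le=\lambda'e$. Since $e*{}$ is a rank one projector, $\lambda'=\operatorname{tr}((e*{})\circ\dot L)=0$. ∎

## 4. Grassmannians and other minuscule varieties

**Theorem 4.** *Suppose that $A$ is semisimple and that $c_1(\Gamma)\subset r\mathbb Z$. Suppose also that*
$$H(M)=\mathbb C[X_1,\dots,X_k]/\mathfrak a,\qquad\mathfrak a=(f_1,\dots,f_k),$$
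*with homogeneous generators and relations of degrees*
$$|X_i|=d_i,\qquad|f_i|=r+1-d_i,\qquad1=d_1<d_2<\dots<d_k\le r/2 .$$
*Then every Hamiltonian loop on $M$ is split.*

The varieties in Theorem A(1) have such presentations:

| $M$ | $r$ | degrees of generators | degrees of relations |
|---|---|---|---|
| $\mathrm{Gr}(k,m)$, $2k\le m$ | $m$ | $1,\dots,k$ | $m,\dots,m-k+1$ |
| $SO(2m)/U(m)$ | $2m-2$ | odd numbers $\le m-1$ | even numbers in $[m,2m-2]$ |
| Cayley plane | $12$ | $1,4$ | $12,9$ |
| Freudenthal variety | $18$ | $1,5,9$ | $18,14,10$ |

The first two rows are Borel's presentations with the redundant generators eliminated. The last two are in [CMP1]. In all four cases the quantum cohomology at $q=1$ is semisimple [CMP2]. Thus Theorems 4 and D imply Theorem A(1).

The idea of the proof is to show that the relations of $H(P)$ are essentially the derivatives of a potential, as is known for the Grassmannian itself [ST]. Lemma 3 then forces the $z$-term of this potential to be trivial. Step 2 is a fibrewise form of the familiar fact that the spectrum of quantum cohomology is Lagrangian [GK].

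*Proof of Theorem 4.* Normalize $X_1$ to represent $c_1$. Choose homogeneous lifts $x_i\in H(P)$ of the generators, with $x_1=c$. By (F2),
$$H(P)=\mathbb D[X]/(F_1,\dots,F_k),\qquad F_j=f_j-zg_j,$$
where $g_j\in\mathbb C[X]$ is homogeneous of degree $r-d_j$.

**Step 1: a first order deformation of the product.** Let $\mathcal O=\mathbb D[t_1,\dots,t_k]/(t_1,\dots,t_k)^2$. On $H(P)\otimes_{\mathbb D}\mathcal O[q]$ define
$$(v*_tw,v')=\sum_B\Bigl(\langle v,w,v'\rangle^P_B+\sum_lt_l\langle x_l,v,w,v'\rangle^P_B\Bigr)q^{c_1(B)} .$$
By (F1) this is a commutative, associative, unital $\mathcal O[q]$-algebra. It is graded, with $|q|=1$ and $|t_l|=1-d_l$. Its product agrees with the cup product modulo $q^r$.

Hence $F_j(x)$, evaluated using $*_t$, is $q^r$ times an element of degree $1-d_j$. It follows that
$$F_j(x)=q^r\Bigl(\kappa\,\delta_{1j}+\sum_lt_l\,\theta_{lj}(x)\Bigr),\tag{3}$$
with $\kappa\in\mathbb C$ and $\theta_{lj}\in\mathbb D[X]$ homogeneous of degree $d_l-d_j$. These degrees are less than $r$, so $t_l\theta_{lj}(x)$ may be evaluated with either product. The matrix $\theta$ is lower triangular, and its diagonal entries lie in $\mathbb C$. By the divisor axiom, $\theta_{11}=r\kappa$.

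Now set $q=1$. If $\kappa$ were zero, all the relations $f_j$ would hold in $A$. Then $c_1\ne0$ would be nilpotent in $A$, contrary to semisimplicity. So we may rescale $F_1$ to get $\kappa=1/r$. The first row of $\theta$ is then $(1,0,\dots,0)$.

The map $\mathbb C[X]/(f_j-\delta_{1j}/r)\to A$ is surjective, by induction on degree. Its source has dimension at most $\dim\mathbb C[X]/\mathfrak a$, so it is an isomorphism. Let $Y\subset\mathbb C^k$ be the finite set defined by $f_j=\delta_{1j}/r$. By semisimplicity, the matrix $J=(\partial_if_j)_{ij}$ is invertible at each point of $Y$.

Let $\xi$ be the column vector $(d_iX_i)$. Euler's formula gives
$$\xi^{\mathsf T}J=(1,0,\dots,0)\quad\text{on }Y.\tag{4}$$

**Step 2: a symmetric matrix.** The primitive idempotents of $A$ lift across the nilpotent ideal $(z,t)$. So the deformed algebra is a product of copies of $\mathcal O$, indexed by $y\in Y$. For the corresponding idempotent $e(t)=e+\sum t_le_l$, write
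$$x_i*_te(t)=\Bigl(p_i+\sum_lt_l\Sigma_{li}\Bigr)e(t),\qquad p_i,\Sigma_{li}\in\mathbb D.$$
Here $p=y+zv$ for some $v\in\mathbb C^k$, and Lemma 3 says that
$$v_1=0.\tag{5}$$

Write $a*_tb=a*b+\sum t_l\,m(x_l,a,b)$, where $m$ is given by four-point invariants and is symmetric in its three arguments. Comparing coefficients of $t_l$ gives
$$m(x_l,x_i,e)+x_i*e_l=\Sigma_{li}e+p_ie_l .$$
Multiplying by $e$ yields $e*m(x_l,x_i,e)=\Sigma_{li}e$. Thus $\Sigma$ is symmetric. Evaluating (3) on this factor gives
$$F_j(p)=\delta_{1j}/r,\qquad\Sigma\cdot\bigl(\partial_iF_j(p)\bigr)_{ij}=\theta(p).\tag{6}$$

We will use the following observation.

> $(\star)$ A homogeneous polynomial in $\mathbb C[X]$ that vanishes on $Y$ lies in $\mathfrak a$. A homogeneous polynomial in $\mathbb D[X]$ that vanishes at all the points $p$ lies in $(F_1,\dots,F_k)$.

Indeed, such a polynomial vanishes in $A$, respectively in $\widetilde A$. Its top degree component shows that it also vanishes for the cup product.

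**Step 3: $\theta$ is invertible.** In this step we work modulo $z$. By (4), (6) and the invertibility of $J(y)$, the first row of $\Sigma$ is $\xi(y)^{\mathsf T}$. By symmetry, its first column is $\xi(y)$.

Suppose that $\theta_{hh}=0$, with $h$ minimal. Since $\theta$ is triangular, we can solve for a polynomial row vector
$$\ell=(\ell_1,\dots,\ell_{h-1},1,0,\dots,0),\qquad|\ell_i|=d_h-d_i,$$
with $\ell\theta=0$. By (6), $\ell(y)\Sigma=0$. Hence the homogeneous polynomial
$$\ell\xi=d_hX_h+\sum_{i<h}d_i\ell_iX_i$$
vanishes on $Y$, and so lies in $\mathfrak a$. It is nonzero, because the $\ell_i$ have degree less than $d_h$ and do not involve $X_h$. But its degree is at most $r/2$, while every $f_j$ has degree greater than $r/2$. This is a contradiction.

So $\theta$ is invertible over $\mathbb D[X]$. Replace the row vector $(F_j)$ by $(F_j)\theta^{-1}$, keeping the notation $F_j=f_j-zg_j$ and $J$. The ideals, the degrees, the set $Y$ and the points $p$ are unchanged. Equations (3)–(6) now hold with $\theta$ equal to the identity matrix. Therefore
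$$\bigl(\partial_iF_j(p)\bigr)_{ij}=\Sigma^{-1}\ \text{ is symmetric.}\tag{7}$$

**Step 4: removing the $g_j$.** By (7) and $(\star)$, each $\partial_iF_j-\partial_jF_i$ lies in $(F_1,\dots,F_k)$. Let $\equiv$ denote congruence modulo $\mathfrak a$. Separating powers of $z$, we find $\beta^l_{ij}\in\mathbb C[X]$ of degree $d_l-d_i-d_j$ such that
$$\partial_if_j-\partial_jf_i=\sum_l\beta^l_{ij}f_l,\qquad\partial_ig_j-\partial_jg_i\equiv\sum_l\beta^l_{ij}g_l .\tag{8}$$
Put
$$\nu_{jl}=\sum_id_iX_i\beta^l_{ij},\qquad W=\sum_id_iX_if_i,\qquad G=\sum_id_iX_ig_i .$$
The matrix $\nu$ is strictly upper triangular, because $\beta^l_{ij}=0$ for $l\le j$. Regard $f$ and $g$ as column vectors. Euler's formula and (8) give
$$\nabla W=(r+1-\nu)f,\qquad\nabla G\equiv(r-\nu)g .\tag{9}$$

By (8), $J\equiv J^{\mathsf T}$. By (9), the Hessian of $W$ is congruent to $(r+1-\nu)J$. A Hessian is symmetric, so
$$\nu J\equiv J\nu^{\mathsf T}.\tag{10}$$

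At a point $y\in Y$, the matrix $J(y)$ is symmetric by (7). The $z$-coefficient of the first equation in (6) therefore says $g(y)=J(y)v$. By (4) and (5),
$$G(y)=\xi(y)^{\mathsf T}J(y)v=v_1=0 .$$
By $(\star)$, $G=\sum a_if_i$ for some polynomials $a_i$ of degree $d_i-1$. Hence $\nabla G\equiv Ja$. Now (9) and (10) give
$$g\equiv(r-\nu)^{-1}Ja\equiv J^{\mathsf T}b,\qquad b=(r-\nu^{\mathsf T})^{-1}a,$$
where $b_i$ is a homogeneous polynomial of degree $d_i-1$.

Set $x_i'=x_i-zb_i(x)$. For the cup product on $H(P)$,
$$f_j(x')=z\Bigl(g_j-\sum_ib_i\,\partial_if_j\Bigr)(x)=0 .$$
Thus $X_i\mapsto x_i'$ defines a graded algebra section. ∎

## 5. Complete flag manifolds

We prove Theorem A(2). Let $M=K/T$. By Borel's theorem, $H(M)$ is generated by $H^2(M;\mathbb R)=\mathfrak t^*$, and the Weyl group invariants of positive degree vanish in it. The number of positive roots is $n$.

Let $\lambda_i$ be an orthonormal basis of $\mathfrak t^*$ for an invariant inner product. Then $\sum\lambda_i^2=0$ in $H(M)$. For any linear section $s:\mathfrak t^*\to H^2(P;\mathbb R)$ we therefore have $\sum s(\lambda_i)^2=z\sum a_i\lambda_i$ with $a_i\in\mathbb R$. Replacing $s(\lambda_i)$ by $s(\lambda_i)-a_iz/2$, we arrange that $\sum s(\lambda_i)^2=0$. The polynomial
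$$V(\lambda)=\int_Ps(\lambda)^{n+1}$$
on $\mathfrak t^*$ is then harmonic.

We claim that $V$ vanishes on the wall of each simple reflection. Let $B\in\Gamma$ be the corresponding simple coroot. It is the fibre class of a holomorphic $\mathbb{CP}^1$-bundle with total space $M$, so $c_1(B)=2$ and $\langle\mathrm{pt}\rangle_B^M=1$. Since $c_1(M)$ is even, $B$ is not a sum of two classes with positive Chern number.

For $w\in H^2(P)$, let $L_w^B$ be the coefficient of $q^B$ in the operator $w*{}$. Suppose that $\lambda(B)=0$ and put $w=s(\lambda)$. Then $L_w^B=0$ by the divisor axiom. The coefficient of $q^B$ in $[w*{},c*{}]=0$ shows that $L_c^B$ commutes with $w\cup{}$. Hence
$$L_c^B(w^{n+1})=w^{n+1}L_c^B(1)=0 .$$
On the other hand $w^{n+1}=V(\lambda)\,z\,\mathrm{pt}$, and by (F3)
$$\bigl(L_c^B(z\,\mathrm{pt}),c\bigr)=\langle c_1,\mathrm{pt},c_1\rangle_B^M=4 .$$
So $V(\lambda)=0$, as claimed.

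By the reflection principle, a harmonic polynomial that vanishes on a hyperplane is odd under reflection in it. Thus $V$ is anti-invariant under the Weyl group, and so is divisible by the product of the $n$ positive coroots. The quotient is an invariant linear form. It vanishes because $K$ is semisimple. Hence $V=0$, and by polarization every product of $n+1$ classes $s(\lambda)$ is zero.

Let $f$ be a homogeneous polynomial in the $\lambda_i$ that vanishes in $H(M)$, and write $f(s\lambda)=za$. For every polynomial $g$ of degree $n+1-|f|$,
$$(a,g(\lambda))=\int_Pf(s\lambda)\,g(s\lambda)=0 .$$
By Poincaré duality $a=0$. So $s$ extends to an algebra section, and $I(\gamma)=0$ by Theorem D. ∎

## 6. Complete intersections

**Proposition 5.** *Let $U\subset H(M)$ be the span of the cup powers $1,c_1,\dots,c_1^n$. Suppose that $H^{2j}(M)\subset U$ whenever $2j\ne n$, and that $L(U)\subset U$. Then $I\equiv0$.*

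*Proof.* The pairing is nondegenerate on $U$. Both $L$ and $\eta$ preserve the decomposition $A=U\oplus U^\perp$. The space $U^\perp$ lies in the middle degree, so $\eta$ vanishes on it.

On $U$, the vector $1$ is cyclic for $L$, so the centralizer of $L|_U$ consists of polynomials in $L|_U$. Moreover $\operatorname{tr}_U(L^j\eta)=0$ for all $j$, because $L$ is self-adjoint and $\eta$ is skew-adjoint. The image of $\operatorname{ad}(L|_U)$ is the orthogonal complement of the centralizer for the trace form. Hence $\eta=[L,R]$ for some $R\in\operatorname{End}A$.

By (2), $\dot L=[L,R']$ with $R'=\Psi^{-1}Es+R-\Psi^{-1}R\Psi$. That is,
$$\widetilde L=(1+zR')^{-1}L\,(1+zR').$$

Let $\chi$ be the characteristic polynomial of $L|_U$, which is monic of degree $n+1$. The operator $\chi(L)$ on $A$ is multiplication by $\chi(L)1=0$. Therefore $\chi(\widetilde L)=0$. The top degree component of $\chi(\widetilde L)1$ is the cup power $c^{n+1}$. So $c^{n+1}=0$, and $I(\gamma)=0$ by (1). ∎

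**Proof of Theorem A(3).** For a complete intersection, the first hypothesis of Proposition 5 follows from the Lefschetz hyperplane theorem. If $n$ is odd, then $U=A$ and we are done.

Let $n$ be even. After a deformation, $M$ is a member of a Lefschetz pencil of hypersurface sections of a smooth complete intersection of dimension $n+1$. The monodromy invariants in $H^n(M)$ are the classes restricted from that variety [Vo]. So the invariant part of $H(M)$ is $U$. Monodromy preserves Gromov–Witten invariants, and hence $U$ is a subalgebra of $A$.

For a del Pezzo surface of degree at most $6$, the Gromov–Witten invariants are preserved by permutations of the exceptional classes and by the Cremona transformation [GP]. The subspace of $H^2$ fixed by these is $\mathbb Cc_1$. So $U$ is again a subalgebra of $A$. ∎

## 7. Toric manifolds

The next lemma is close to results of McDuff [Mc2] and Branson [Br]. Here it follows directly from Lemma 1.

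**Lemma 6.** *If $H(M)$ is generated by $H^2(M)$ and $S(\gamma,\sigma)\in\mathbb C^*\cdot1$, then $\gamma$ is split.*

*Proof.* Let $\lambda_i$ be a basis of $H^2(M)$, and let $w_i$ be the extension of $\lambda_i$ with $w_i(\sigma)=0$. Only $B=0$ contributes to $\Psi$, so $\Psi_{w_i}=0$. Lemma 1 becomes $E(w_i*v)=\lambda_i*E(v)$.

Let $F$ be a polynomial over $\Lambda$ with $F(\lambda)=0$ in $QH(M)$. For the fibrewise product, $F(w)=za$ with $a\in QH(M)$, and
$$\Psi a=E(F(w))=F(\lambda)*E(1)=0 .$$
Hence $F(w)=0$.

By induction on degree, every homogeneous cup product relation $f$ among the $\lambda_i$ extends to a quantum relation $F=f+\sum_{c_1(B)>0}q^Bf_B$. The coefficient of $q^0$ in $F(w)=0$ says that $f(w)=0$ for the cup product. So $\lambda_i\mapsto w_i$ defines an algebra section. ∎

**Proof of Theorem B.** Following Branson's approach to products of projective spaces, we determine all the units of $QH(M)$.

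Let $D_1,\dots,D_m\in H^2(M)$ be the classes of the toric divisors. They generate $H(M)$. We use two known facts about toric Fano manifolds.

- Each $D_i$ is the Seidel element $S(\gamma_i,\sigma_i)$ of a circle $\gamma_i\subset T$, for a suitable section. In particular it is a unit [MT, Theorem 1.10].
- Batyrev's relations $\prod_iD_i^{\,D_i\cdot B}=q^B$ hold in $QH(M)$ for all $B\in\Gamma$ [Ba; MT, §5].

Thus there is a surjective homomorphism
$$\mathcal R=\operatorname{Sym}\bigl(H^2(M;\mathbb C)\bigr)[D_1^{-1},\dots,D_m^{-1}]\longrightarrow QH(M).$$
The source is a domain of Krull dimension $b_2(M)$. The target is finite and free over $\Lambda$, so it has the same dimension. The map is therefore an isomorphism.

The ring $\mathcal R$ is a polynomial ring with finitely many linear forms inverted. By unique factorization, each of its units has the form $a\prod D_i^{k_i}$ with $a\in\mathbb C^*$ and $k_i\in\mathbb Z$.

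Write $S(\gamma,\sigma)$ in this form. By (F4), the loop $\gamma'=\gamma\prod\gamma_i^{-k_i}$ has Seidel element $a\cdot1$ for a suitable section. It is split by Lemma 6, so $I(\gamma')=0$ by Theorem D. Hence
$$I(\gamma)=\sum_ik_iI(\gamma_i),$$
and $I(\pi_1\mathrm{Ham}(M))=I(\pi_1T)$.

By [Sh, Theorem 2], the restriction of $I$ to $\pi_1T$ is a nonzero multiple of the Futaki character. That character vanishes exactly when the barycentre of the anticanonical polytope is the origin [Ma]. This happens exactly when $M$ admits a Kähler–Einstein metric [WZ]. ∎

## 8. A Kähler–Einstein counterexample

We prove Theorem C. The manifold $\mathrm{Fl}(1,2;\mathbb C^4)$ is a rational homogeneous space, so it is Kähler–Einstein. We use its smooth Fano degeneration, which is known in algebraic geometry; see [Li].

Let $h$ be the hyperplane class of $\mathbb P^3$. The standard contact form gives an exact sequence of vector bundles
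$$0\to\mathcal O_{\mathbb P^3}\to\Omega_{\mathbb P^3}(2)\to\mathcal E\to0,\qquad c(\mathcal E)=1+2h+2h^2 .$$
Multiplying the extension class by $t\in\mathbb C$ gives a family of bundles $\mathcal V_t$. We have $\mathcal V_t\cong\Omega_{\mathbb P^3}(2)$ for $t\ne0$, and $\mathcal V_0=\mathcal O_{\mathbb P^3}\oplus\mathcal E$. All of these bundles are globally generated.

Let $M_t=\mathbb P(\mathcal V_t)$ be the bundle of rank one quotients, with tautological class $\zeta$. Then $M_1=\mathrm{Fl}(1,2;\mathbb C^4)$, and
$$c_1(M_t)=3\zeta-c_1(\mathcal V_t)+4h=3\zeta+2h .$$
Global generation embeds $M_t$ in a product of two projective spaces with hyperplane classes $\zeta$ and $h$. So $c_1(M_t)$ is ample for every $t$. By the theorems of Ehresmann and Moser, $M_0$ and $M_1$ are symplectomorphic for Kähler forms in the class $c_1$.

Rotating the trivial summand of $\mathcal V_0$ gives a circle action $\gamma$ on $M_0$. It is Hamiltonian for an averaged Kähler form. For one of the two orientations of the circle,
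$$P_\gamma=\mathbb P\bigl(\mathcal O(0,1)\oplus\mathcal E\bigr)\xrightarrow{\ \pi\ }\mathbb P^3\times\mathbb P^1,\qquad c=3\zeta+2h-z .$$
The push-forward formula for projective bundles gives
$$\sum_{j\ge0}\pi_*\zeta^{2+j}=\frac1{(1-z)(1-2h+2h^2)}=(1+z)(1+2h+2h^2).$$
Put $(s_0,s_1,s_2,s_3)=(1,2,2,0)$. Then
$$\int_{M_0}c_1^5=\sum_{j=0}^3\binom5j3^{5-j}2^js_{3-j}=1620+2160+720=4500,$$
$$\int_P(3\zeta+2h)^6=\sum_{j=0}^3\binom6j3^{6-j}2^js_{3-j}=5832+9720+4320=19872 .$$
Hence $\int_Pc^6=19872-6\cdot4500=-7128$. By (1),
$$I(\gamma)=\frac{7128}{6\cdot4500}=\frac{33}{125}.$$
Transporting the action to $M_1$ proves Theorem C. ∎
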